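# Which branching algebras are upper cluster algebras?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\widehat G$ be a connected reductive subgroup of a semisimple, simply connected complex group $G$. Francone proved that the branching algebra of $(G,\widehat G)$ is a graded upper cluster algebra of maximal rank in the Levi case and in the tensor product case. We extend this to all isometrically embedded diagonal subgroups of Levi subgroups. For $G$ simple, we determine all the pairs for which the conclusion holds: they are the preceding ones, four infinite families and seven sporadic pairs. The obstruction for the other pairs comes from the classical Yang–Baxter equation.

## 1 Introduction

### The branching problem

Let $G$ and $\widehat G$ be as above, and let $H$ be the derived subgroup of $\widehat G$. Choose maximal tori $\widehat T\subseteq T$ and compatible maximal unipotent subgroups $\widehat U\subseteq U$. The *branching algebra*
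$$R=\operatorname{Br}(G,\widehat G)=\mathbb C[G]^{U^-\times\widehat U}$$
is graded by $X(T)\times X(\widehat T)$. Its components are the multiplicity spaces for restriction from $G$ to $\widehat G$. We call $(G,\widehat G)$ a *cluster pair* if the graded algebra $R$ is the upper cluster algebra of a graded seed of maximal rank, with frozen variables not inverted.

Building on Fei [Fei21], Francone [Fra23] showed that Levi subgroups of simple groups, and the diagonal of $\widehat G\times\widehat G$, give cluster pairs. He raised the problem of finding others.

Recently Fei [Fei26] realised $R$ as an upper *Laurent phenomenon* algebra for $(\mathrm{SL}_{2n},\mathrm{Sp}_{2n})$, $(\mathrm{Spin}_8,G_2)$, $(E_6,F_4)$ and $(F_4,\mathrm{Spin}_9)$. Except for $n\le3$, his seeds are not cluster seeds, and he points out that this does not exclude other cluster structures. He obtains cluster seeds for $(\mathrm{SL}_6,\mathrm{Sp}_6)$, $(\mathrm{Spin}_7,G_2)$ and $(G_2,\mathrm{SL}_3)$, and reports one for $(\mathrm{Spin}_8,G_2)$ from Yan's thesis.

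**Definition 1.1.** Let $\mathfrak h_1,\dots,\mathfrak h_m$ be the simple ideals of $\mathfrak h$. We call $H$ *Levi-diagonal* if the following two conditions hold.

1. There is a Levi subalgebra $\mathfrak l\subseteq\mathfrak g$ such that $\mathfrak h$ is embedded diagonally in $[\mathfrak l,\mathfrak l]\simeq\bigoplus_i\mathfrak h_i^{\oplus n_i}$.
2. Some invariant form on $\mathfrak g$, which is a positive rational multiple of the Killing form on each simple ideal, induces the same form on the $n_i$ copies of each $\mathfrak h_i$.

For $G$ simple, the second condition says that identified roots have equal lengths. Both of Francone's cases are Levi-diagonal. So is $\mathrm{SL}(V)\subseteq\mathrm{SL}(V\otimes W)$.

**Theorem 1.2.** *If $H$ is Levi-diagonal, then $(G,\widehat G)$ is a cluster pair.*

**Theorem 1.3.** *Let $G$ be simple. Then $(G,\widehat G)$ is a cluster pair if and only if $H$ is Levi-diagonal or, up to an automorphism of $G$, the pair $(G,H)$ is one of the following:*

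1. $(\mathrm{Spin}_n,\mathrm{Spin}_{n-1})$ *with* $n\ge5$;
2. $(\mathrm{Sp}_{2n+2},\mathrm{Sp}_{2n}\times\mathrm{Sp}_2)$, $(\mathrm{Sp}_{2n+4},\mathrm{Sp}_{2n}\times\mathrm{Sp}_2)$ *or* $(\mathrm{Sp}_{2n+4},\mathrm{Sp}_{2n}\times\mathrm{Sp}_2\times\mathrm{Sp}_2)$, *embedded by blocks, with* $n\ge1$;
3. $(\mathrm{SL}_5,\mathrm{Sp}_4)$, $(\mathrm{SL}_6,\mathrm{Sp}_6)$, $(G_2,\mathrm{SL}_3)$, $(\mathrm{Spin}_7,G_2)$, $(\mathrm{Spin}_8,G_2)$, $(F_4,\mathrm{Spin}_9)$, *or* $(\mathrm{Spin}_9,\mathrm{Spin}_7)$ *where $\mathrm{Spin}_7$ is the stabiliser of a general spinor.*

In particular, $(F_4,\mathrm{Spin}_9)$ is a cluster pair. The pairs $(E_6,F_4)$ and $(\mathrm{SL}_{2n},\mathrm{Sp}_{2n})$, $n\ge4$, are not.

### Jacobians and Poisson brackets

For existence, we replace the comparison of valuations in [Fra23] by a numerical test: the degrees of the frozen variables must add up to $2\rho$. A Jacobian identity deduced from this sum is also used in [Fei26]. The seed of Theorem 1.2 is an amalgamation, in the sense of [FG06], of reduced word seeds as in [BFZ05]. Related gluings in type $A$ appear in [Fei17].

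For non-existence, we lift a compatible Poisson bracket on $R$ to a constant bivector satisfying a Yang–Baxter equation. We analyse it by methods going back to Belavin and Drinfeld [BD82, Dri93]. The link between their classification and cluster structures is due to Gekhtman, Shapiro and Vainshtein [GSV12].

### Some further remarks

Maximal rank is the hypothesis under which the minimal monomial lifting of [Fra23] is defined, and our obstruction uses it. We do not treat seeds of smaller rank, nor the converse of Theorem 1.2 for non-simple $G$. We do not construct bases of $R$.

### Outline of the paper

Section 2 contains the numerical test, and Section 3 proves Theorem 1.2. Section 4 constructs seeds for the pairs listed in Theorem 1.3. Section 5 develops the obstruction. Section 6 treats the pairs that escape it and completes the classification.

## 2 Preliminaries

### 2.1 Cluster algebras

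We follow [Fra23, §2]. A seed $t=(x,\mathsf B)$ has variables $x_1,\dots,x_N$, and its matrix $\mathsf B$ has a column $b_k\in\mathbb Z^N$ for each mutable $k$. It has *maximal rank* if the columns are independent.

Put $\hat y_k=x^{b_k}$, and let $P_k$ be the sum of its numerator and denominator. The mutation $\mu_k$ replaces $x_k$ by $x_k'=P_k/x_k$. Let $\mathcal L(t)$ be $\mathbb C[x]$ with the mutable variables inverted. The upper cluster algebra is $\overline{\mathcal A}(t)=\bigcap_{t'\sim t}\mathcal L(t')$. For seeds of maximal rank we use four facts.

- **(C1)** $\overline{\mathcal A}(t)=\mathcal L(t)\cap\bigcap_k\mathcal L(\mu_kt)$ [GSV18, Theorem 3.11].
- **(C2)** Suppose a normal noetherian domain contains all $x_i$ and $x_k'$, the mutable $x_k$ are pairwise coprime, and each $x_k$ is coprime to $x'_k$. Then it contains $\overline{\mathcal A}(t)$ [FP16, Proposition 3.6].
- **(C3)** Cluster variables are irreducible in $\overline{\mathcal A}(t)$, and distinct ones are not associated [GLS13], [Fra23, §2.1].
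- **(C4)** There is a skew matrix $\Lambda$ with $\Lambda b_k\in\mathbb C^*e_k$ for all mutable $k$. The bracket $\{x_i,x_j\}=\Lambda_{ij}x_ix_j$ has this log-canonical form in every cluster [GSV10, Chapter 4].

### 2.2 The branching algebra

Let $r$ be the rank of $G$. Let $T_H\subseteq \widehat T$ be the maximal torus of $H$, and put $B_H=T_H\widehat U$. Write $\deg f\in X(T)$ for the left degree of $f\in R$. It is dominant, and it is zero only for constants. Let $\Delta^i_{v,w}$ be the generalised minors attached to $\varpi_i$, and put $X_i=\Delta^i_{e,e}$.

By [Fra23, §7], $R$ is finitely generated and factorial, and its primes are prime in $\mathbb C[G]$. Inverting the $X_i$ gives $\mathbb C[T\times U/\widehat U]$. Thus $N:=\dim R=r+\dim U/\widehat U$.

Let $S$ be a maximal torus of $H\cdot C_G(H)^\circ$ containing $T_H$. These tori are conjugate under $C_G(H)$, and one of them contains $\widehat T$. So a seed that is homogeneous for $T\times S$ serves for every $\widehat G$ with derived group $H$.

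A simple factor of $G$ contained in $H$ only contributes polynomial variables $X_i$ to $R$. We assume from now on that there is no such factor, so $\mathfrak h$ acts faithfully on $\mathfrak g/\mathfrak h$. Put
$$d=\min_e\operatorname{rank}(e\mid\mathfrak g/\mathfrak h)=\min_e(\dim Ge-\dim He),$$
where $e$ runs over the nonzero nilpotent elements of $\mathfrak h$. This is a positive even integer, or $\infty$ if $H=1$.

Let $\mathcal B=B^-\backslash G$, and let $\mathfrak u_F$ be the nilradical of the stabiliser of $F\in\mathcal B$. The group $\widehat U$ acts freely on $U^-\backslash G$ except over $Z=\{F:\mathfrak u_F\cap\widehat{\mathfrak u}\ne0\}$.

**Lemma 2.1.** $\operatorname{codim}Z\ge1+d/2$.

*Proof.* Fix a nonzero nilpotent orbit $He$. By the standard dimension formulas [CG97, §3.3], the pairs $(e',F)$ with $e'\in He\cap\widehat{\mathfrak u}\cap\mathfrak u_F$ form a variety of dimension $\frac12\dim He+\dim\mathcal B-\frac12\dim Ge$. Its fibres over $\mathcal B$ are stable under scaling. There are finitely many nilpotent orbits. ∎

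### 2.3 The Jacobian

The $G$-invariant volume form on $U^-\backslash G$ has degree $2\rho$. Contracting it with a basis of $\widehat{\mathfrak u}$ gives a $\widehat U$-invariant $N$-form $\omega$ of weight $(2\rho,2\rho_H)$ for $T\times T_H$. It vanishes only over $Z$, which has codimension at least two. Hence, for $f_1,\dots,f_N\in R$,
$$df_1\wedge\dots\wedge df_N=\operatorname{Jac}(f)\,\omega\qquad\text{with }\operatorname{Jac}(f)\in R.$$
For a seed whose variables and their first mutations lie in $R$, we have
$$\operatorname{Jac}(\mu_kx)=-\frac{x_k'}{x_k}\operatorname{Jac}(x).\tag{1}$$

**Proposition 2.2.** *Let $(x,\mathsf B)$ be a seed of maximal rank with primitive columns. Suppose that the $x_i$ are $T\times S$-homogeneous elements of $R$ generating its fraction field, and that:*

- *(a) each mutable $x_k$ is prime and divides no other $x_i$;*
- *(b) $\hat y_k$ is constant on the divisor $x_k=0$;*
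- *(c) $2\rho-\sum_{i\ \mathrm{frozen}}\deg x_i$ is dominant.*

*Then, after rescaling the $x_i$, the seed is graded and its upper cluster algebra is $R$.*

*Proof.* The constants in (b) are nonzero by (a). By maximal rank we may rescale so that they equal $-1$, and then $x_k'\in R$. Since $x_k=0$ is stable under $T\times S$, the weight of $\hat y_k$ is zero.

Suppose $x_k^m\mid P_k$, and choose $j$ such that $x_j$ occurs in $P_k$. Replacing $x_j$ by $P_k$ in the Jacobian shows that $x_k^m$ divides $(\partial P_k/\partial x_j)\operatorname{Jac}(x)$. The first factor is a monomial prime to $x_k$, so $x_k^m\mid\operatorname{Jac}(x)$.

Thus $\operatorname{Jac}(x)/\prod_{k\ \mathrm{mutable}}x_k$ is a nonzero element of $R$. Its degree is antidominant by (c), so it is a constant. It follows that $x_k\nmid x_k'$. By (C2), $\overline{\mathcal A}(t)\subseteq R$. By (1), $x_k\nmid\operatorname{Jac}(\mu_kx)$.

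For the reverse inclusion, let $z$ be $x$ or $\mu_kx$. Suppose an irreducible $Q\in\mathbb C[z]$ divides the reduced denominator of some $f\in R$. We claim that every prime factor $q$ of $Q$ in $R$ divides $\operatorname{Jac}(z)$.

The prime ideal $\mathfrak p=qR\cap\mathbb C[z]$ contains $Q$ and the numerator of $f$, so it has height at least two. It therefore contains elements $Q_1,Q_2$ with a $2\times2$ Jacobian minor $\delta\notin\mathfrak p$. Now $\delta\operatorname{Jac}(z)=\pm\operatorname{Jac}(Q_1,Q_2,\dots)$ is divisible by $q$, because $Q_1$ and $Q_2$ both are. This proves the claim.

For $z=x$, the claim forces $Q$ to be a mutable variable. Hence $R\subseteq\mathcal L(t)\subseteq\mathcal L(\mu_kt)[P_k^{-1}]$. The binomial $P_k$ is an irreducible polynomial since $b_k$ is primitive. The claim for $z=\mu_kx$ and $q=x_k$ excludes it from denominators. So $R\subseteq\mathcal L(\mu_kt)$, and (C1) concludes. ∎

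**Lemma 2.3.** *Let $R=\overline{\mathcal A}(t)$ with $t$ graded of maximal rank. For each cluster $x$, $\operatorname{Jac}(x)$ is a scalar times the product of the mutable variables. The $T\times T_H$-weights of the frozen variables add up to $(2\rho,2\rho_H)$.*

*Proof.* Let $q\in R$ be a prime not associated to a mutable $x_k$. Inverting these variables gives $\mathcal L(t)$, so $q$ defines a hypersurface of $\mathbb C^N$. The map $x:U^-\backslash G\to\mathbb C^N$ sends the reduced divisor $q=0$ dominantly to this hypersurface. It is therefore submersive at a general point of that divisor, and $q\nmid\operatorname{Jac}(x)$.

So in every cluster the Jacobian is a monomial in the mutable variables. By (1) and (C3), the exponents equal one. Comparing weights gives the last assertion. ∎

## 3 Levi-diagonal subgroups

We prove Theorem 1.2. Take $L=L_I$ standard, for a subset $I$ of the set $\Delta$ of simple roots. We may assume that the identifications in Definition 1.1 preserve pinnings. Since $C_L(H)=Z(L)$, we can take $S=Z(L)^\circ T_H$.

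Order the copies of each $\mathfrak h_i$. Passing from a copy to the next gives a bijection $\gamma:\Gamma\to\gamma(\Gamma)$ between unions of components of $I$. Then
$$\widehat U=\{u\in U_I:u_C=u_{\gamma C}\text{ for every component }C\text{ of }\Gamma\}.$$
Put $w=w_{0,I}w_0$. For $\beta\in I$, the root $\beta'=w^{-1}\beta$ is simple. Write $a_{ji}=\langle\alpha_i,\alpha_j^\vee\rangle$.

### 3.1 The variables

Let $\Omega\subseteq G$ be the set where $\Delta^i_{e,e}\neq0$ for $i\notin I$ and $\Delta^i_{e,w}\ne0$ for $i\notin w^{-1}I$. For $g\in\Omega$, write the Levi part of its parabolic Gauss decomposition as $t\,l^+$, with $t\in\prod_{i\notin I}\alpha_i^\vee(\mathbb C^*)$ and $l^+\in[L,L]$. Apply the same construction to $g\overline w$ and $w^{-1}I$, and conjugate by $\overline w$, to obtain $l^-\in[L,L]$.

The maps $l^\pm$ commute with right translation by $[L,L]$. For $\beta\in I$ and $v\in W_I$,
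$$\Delta^\beta_{e,v}(l^+)=\Delta^\beta_{e,v}(g),\qquad\Delta^\beta_{e,v}(l^-)=\Delta^{\beta'}_{e,vw}(g).\tag{2}$$

Let $C$ be a component of $\Gamma$, and identify the simple factors of $[L,L]$ attached to $C$ and $\gamma C$ with one group $K$. Let $p$ be the $C$-component of $l^-$, and $q$ the $\gamma C$-component of $l^+$. By equivariance, $(p,q):\Omega\to K\times K$ is the projection of a direct product.

For $\beta\in C$ put $f_\beta=\Delta^\beta_{e,w_{0,C}}(qp^{-1})$. Where these functions are nonzero, there is a unique expression
$$p=u_1g_C,\qquad q=u_2\,h\,\overline w_{0,C}^{-1}g_C\qquad(u_1,u_2\in U_K^-,\ h\in T_K,\ g_C\in K),\tag{3}$$
and $f_\beta=\varpi_\beta(h)$.

A reduced word $(i_1,\dots,i_m)$ defines a *strip*. It has one horizontal line for each simple root, and the $c$-th letter cuts the line $i_c$. Position $s\in\{0,\dots,m\}$ lies between the cuts $s$ and $s+1$; we also write $*$ for the last position. Put $v_s=s_{i_1}\cdots s_{i_s}$. We use two kinds of strips:

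- the *main strip*, for a word of $w$, with lines $i\in\Delta$ and functions $y_{s,i}=\Delta^i_{e,v_s}(g)$;
- for each $C$, an *auxiliary strip*, for a word of $w_{0,C}$, with lines $i\in C$ and functions $y^C_{s,i}=\Delta^i_{v_s,e}(g_C)$.

Each function depends only on the segment of the line $i$ that contains position $s$. By (2) and (3),
$$y^C_{0,\beta}=y_{*,\beta'},\qquad f_\beta\,y^C_{*,\beta}=y_{0,\gamma\beta}.\tag{4}$$
Accordingly, glue the left end of the auxiliary line $\beta$ to the right end of the main line $\beta'$. Glue its right end to the left end of the main line $\gamma\beta$. The segments then merge into *strings*.

Every auxiliary line is cut. A main line is uncut only if its component of $\Delta$ lies in $I$; then the whole component is uncut and fixed by $w$. Hence a string has at most one segment in each strip. No string has two free ends, since $H$ contains no simple factor of $G$.

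The mutable vertices of our seed are the strings bounded by two cuts. The frozen vertices are the other strings and the symbols $f_\beta$, $\beta\in\Gamma$. There are $2r-|\Gamma|$ of them. The variables are defined as follows.

- A string meeting the main strip gets the minor of its main segment.
- The function $f_\beta$ is prime in $\mathbb C[\Omega]$, and gets the corresponding prime of $\mathbb C[G]$.
- Any remaining $y^C_{s,i}$ is prime on the open set (3), and gets the corresponding prime of $\mathbb C[G]$.

Here we use that generalised minors are prime [Fra23, §5.2]. In the last two cases, the variable differs from the given function by a Laurent monomial in frozen variables. All these functions are invariant under $U^-\times\widehat U$ and homogeneous for $T\times S$.

**Lemma 3.1.** *The variables form a generating transcendence basis of $\operatorname{Frac}R$, and satisfy (a) and (c).*

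*Proof.* The $y_{s,i}$ generate $\mathbb C(G)^{U^-\times U_I}$. By transposition, the minors $\Delta^i_{v_s,e}$ generate $\mathbb C(K/U_K)$; see [Fra23, §5.3, §7.4].

Suppose that general points $g,g'$ have the same variables. Then $g'\in U^-gu$ with $u\in U_I$. By (3), the pairs $(U_K^-p,U_K^-q)$ attached to $g$ and $g'$ differ by the diagonal action of an element of $U_K$. This group acts generically freely on $U_K^-\backslash K$, so $u_C=u_{\gamma C}$. Thus the variables separate general orbits, and they generate $\operatorname{Frac}R$.

Their number is $r+\ell(w)+\sum_C\ell(w_{0,C})=N$. So they are algebraically independent primes, which gives (a).

The degrees of the frozen strings add up to $2\rho-\sum_{\beta\in\Gamma}(\varpi_{\beta'}+\varpi_{\gamma\beta})$. Put $\beta^*=-w_{0,C}\beta$. The function $f_\beta$ is a sum of products of right translates of $\Delta^\beta_{e,e}(q)$ and of $\Delta^{\beta^*}_{e,e}(p)$. By (2) it is regular on $G$, of degree $\varpi_{\gamma\beta}+\varpi_{(\beta^*)'}$. The corresponding variable divides it, which gives (c). ∎

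### 3.2 The exchange matrix

In any strip, for a position $s$ and for a cut $c$ on the line $i$, put
$$A_{s,i}=\prod_jy_{s,j}^{a_{ji}},\qquad\tau_c=\frac{\prod_{j\ne i}y_{c,j}^{-a_{ji}}}{y_{c-1,i}\,y_{c,i}}.$$
Note that $A_{c-1,i}A_{c,i}=\tau_c^{-2}$. For a mutable string $k$ with left cut $c$ and right cut $c'$, define the column $b_k$ by
$$\hat y_k=\begin{cases}\tau_c/\tau_{c'}&\text{if both cuts are main},\\ \tau_{c'}/\tau_c&\text{if both cuts are auxiliary},\\ \tau_c\tau_{c'}A_{*,j}&\text{if only $c$ is main, on the line }j,\\ (\tau_c\tau_{c'}A_{0,j})^{-1}&\text{if only $c'$ is main, on the line }j.\end{cases}\tag{5}$$

**Lemma 3.2.** *Condition (b) holds.*

*Proof.* If $us_i>u$ and $vs_i>v$, then by [FZ99, Theorem 1.17]
$$\Delta^i_{u,v}\Delta^i_{us_i,vs_i}-\Delta^i_{us_i,v}\Delta^i_{u,vs_i}=\prod_{j\ne i}(\Delta^j_{u,v})^{-a_{ji}}.\tag{6}$$
Attach to the segments the functions $\phi_{s,i}=\Delta^i_{s_i,v_s}(g)/y_{s,i}$ and $\phi^C_{s,i}=\Delta^i_{v_s,s_i}(g_C)/y^C_{s,i}$. By (6), in each strip $\phi$ increases by $\tau_c$ across the cut $c$.

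Along $x_k=0$, both $\tau_c$ and $\tau_{c'}$ have simple poles, while $\phi$ is regular on the segments beyond these cuts. So on this divisor $\phi/\tau_c=1$ for the first segment of $k$, and $\phi/\tau_{c'}=-1$ for the last.

By (2) and (3),
$$\phi^C_{0,\beta}=\Delta^{\beta'}_{e,ws_{\beta'}}(g)/y_{*,\beta'},\qquad \phi^C_{*,\beta}=\Delta^{\gamma\beta}_{e,s_{\gamma\beta}}(g)/y_{0,\gamma\beta}.$$
Apply (6) with $u=e$ and $v\in\{w,e\}$. At each junction lying on $k$, it gives
$$A_{*,\beta'}\,\phi_{*,\beta'}\,\phi^C_{0,\beta}=-1,\quad\text{respectively}\quad A_{0,\gamma\beta}\,\phi_{0,\gamma\beta}\,\phi^C_{*,\beta}=-1,\qquad\text{on }x_k=0.$$
On an uncut main line, $A_{0,j}=A_{*,j}$. Hence $\hat y_k=\pm1$ on $x_k=0$ in all four cases. ∎

**Lemma 3.3.** *The principal part of $\mathsf B$ is skew-symmetrizable.*

*Proof.* Write monomials additively, modulo the frozen variables. With the form of Definition 1.1, the number $d_i=(\alpha_i^\vee,\alpha_i^\vee)/2$ is constant along each string. Let $\epsilon=1$ on the main strip and $\epsilon=-1$ on the others. Consider the skew tensor
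$$\tfrac12\sum_{\text{strips}}\epsilon\sum_c\sum_{i,j}(\alpha_i^\vee,\alpha_j^\vee)\,y_{c-1,i}\wedge y_{c,j}.$$
Contract it with the linear form dual to a mutable string $k$. A segment of $k$ occupying the positions $s,\dots,s'$ of the line $i$ contributes, after telescoping,
$$\tfrac12\epsilon d_i\,(A_{s'+1,i}+A_{s',i}-A_{s,i}-A_{s-1,i}),$$
where terms outside the strip are zero.

By (4), $A^C_{0,\beta}=A_{*,\beta'}$ and $A^C_{*,\beta}=A_{0,\gamma\beta}$ modulo frozen variables. Using $A_{c-1,i}+A_{c,i}=-2\tau_c$, the contributions add up to $d_ib_k$ in each case of (5). ∎

**Lemma 3.4.** *The columns of $\mathsf B$ are primitive and independent.*

*Proof.* The $y_{0,i}$ and all the $\tau_c$ form a basis of the lattice of Laurent monomials. In this basis, each monomial in (5) has an exponent $\pm1$.

Let $\lambda$ be a linear form killing all columns. By (5), $\lambda(\tau_c)$ takes one value $\theta_i$ on each cut main line $i$, and one value $\theta^\beta$ on each auxiliary line $\beta$. Put $\xi_s=\sum_i\lambda(y_{s,i})\alpha_i^\vee$, so that $\alpha_i(\xi_s)=\lambda(A_{s,i})$.

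For an uncut main line $i$, define $\theta_i=-\alpha_i(\xi_0)-\theta^\beta$, where $\beta$ is an auxiliary line glued to it. By (5), the choice of $\beta$ does not matter.

Define $\theta\in\mathfrak t$ by $\alpha_i(\theta)=\theta_i$, and put $\eta=\xi_0+\theta$. The definition of $\tau_c$ gives $\xi_c+\theta=s_{i_c}(\xi_{c-1}+\theta)$, hence $\xi_*+\theta=w^{-1}\eta$. The last two cases of (5), together with our convention for uncut lines, now read
$$\beta(\eta)=-\theta^\beta=(\gamma\beta)(\eta)\qquad(\beta\in\Gamma).$$
So $\lambda$ is determined by $(\xi_0,\eta)$, and $\eta$ satisfies $|\Gamma|$ independent equations. The space of such $\lambda$ has dimension at most $2r-|\Gamma|$, the number of frozen vertices. ∎

*Proof of Theorem 1.2.* Lemmas 3.1–3.4 verify the hypotheses of Proposition 2.2. ∎

## 4 The other cluster pairs

Restriction from $\mathrm{Spin}_n$ to $\mathrm{Spin}_{n-1}$ is multiplicity free. Since $R$ is factorial, it is the polynomial ring on its homogeneous primes, and we take all of them frozen.

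### 4.1 The symplectic families

Let $G=\mathrm{Sp}(V'\oplus W)$, with $\dim V'=2n$ and $W=W_1\oplus W_2$. Here $W_1$ is a symplectic plane, and $W_2$ is zero or a symplectic plane. The group $H$ is $\mathrm{Sp}(V')\times\mathrm{Sp}(W_1)$, possibly times $\mathrm{Sp}(W_2)$.

Let $E\subseteq V'$ be the Lagrangian stable under $\widehat U$, and put $D=W_1\oplus E\oplus W_2$, in this order. Then $\widehat U$ acts on $D$ through the group $U_I$ of a standard Levi subgroup $L\subseteq\mathrm{SL}(D)$, with kernel $S^2E$. Let $M$ be the submatrix of $g$ formed by its first $r$ rows and the columns of $D$. For $W_2=0$, this passage to $\mathrm{SL}(D)$ is due to Yacobi [Yac09].

The first $r$ rows of $g$ satisfy the isotropy equation
$$M_EM_{E^*}^t-M_{E^*}M_E^t+M_W\,\omega_W\,M_W^t=0.$$
Suppose $M_E$ has rank $n$. The equation is solvable in $M_{E^*}$ exactly when the last term vanishes on the left kernel of $M_E$. The solution is then unique up to the action of $S^2E$.

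If $W_2=0$, there is no condition. The flag minors in the seed of Section 3 for $(\mathrm{SL}(D),L)$ therefore form a generating transcendence basis of $\operatorname{Frac}R$. They have fundamental degrees, so they are prime. The exchange relations persist, and Proposition 2.2 applies.

If $W_2\ne0$, the condition is $x_a+x_b=0$, where $x_a$ and $x_b$ are the minors on the columns $W_1\oplus E$ and $E\oplus W_2$. These are the two end segments of the line $r$.

Choose a reduced word in which the last simple reflection $s_{r+1}$ occurs once. Let $x_u$ be the segment of the line $r$ at that cut. It omits the columns $2$ and $r+2$, so it is mutable. The two segments of the line $r+1$ occur only in $\hat y_u$. Delete them, freeze $u$, and identify $x_b$ with $-x_a$. This leaves $N$ variables of fundamental degrees, and the frozen degrees add up to $2\rho$.

Every polynomial invariant of $M$ is a Laurent polynomial in the minors of the lines $1,\dots,r$. Indeed, it has degree zero in $\varpi_{r+1}$, and frozen variables are not inverted. So these minors separate general orbits. Scaling the columns of $W_1$ permutes the nonzero level sets of $x_a/x_b$ transitively, so the same is true on $x_a+x_b=0$. Hence our variables generate $\operatorname{Frac}R$.

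This scaling fixes all $\hat y_k$ but not $x_a/x_b$, so the identification preserves maximal rank. Each remaining column keeps an entry $\pm1$, at a neighbouring segment other than $a$ and $b$. Proposition 2.2 applies again.

### 4.2 Six sporadic pairs

Let $Y=U/\widehat U$, and let $E_i$ be the derivation of $\mathbb C[Y]$ given by left multiplication by the $i$-th simple root subgroup. For $f\ne0$ put
$$\nu_i(f)=\max\{m:E_i^mf\ne0\},\qquad\nu(f)=\sum_i\nu_i(f)\varpi_i,\qquad\tilde f=f\prod_iX_i^{\nu_i(f)}.$$
Near a general point of $X_i=0$, write $g=u^-h\,\overline s_i^{-1}x_{-\alpha_i}(t)\,u$ with $u\in U\cap s_iUs_i$. Then $X_j=\varpi_j(h)t^{\delta_{ij}}$ and $f(g)=f(x_{\alpha_i}(1/t)u)$, as in [Fra23, §8.1]. This has two consequences.

- If $f$ is irreducible, then $\tilde f$ is a prime of $R$ of degree $\nu(f)$.
- A monomial $\prod f_a^{m_a}$ with $\sum m_a\nu_i(f_a)=0$ restricts on $X_i=0$ to a scalar times $\prod(E_i^{\nu_i(f_a)}f_a)^{m_a}$.

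In each case below, $H$ is the stabiliser of a sum of weight vectors. The space $Y$ is its $U$-orbit, which by dimension is the affine space of all coordinates of greater height. For a suitable basis, $E_i$ sends the coordinate of weight $\mu$ to that of weight $\mu-\alpha_i$.

The seed consists of the $X_i$ and the lifts $\tilde f$ of the listed polynomials. We give the $\hat y_k$ as functions on $Y$. The hypotheses of Proposition 2.2 are read off from the data; in every case the frozen degrees add up to $2\rho$.

**The pair $(\mathrm{Spin}_7,G_2)$.** Take the sum of the two middle weight vectors of the spin module. The top coordinates $c,b,a$ satisfy
$$E_1=\partial_a,\qquad E_2=a\partial_b,\qquad E_3=b\partial_c+\partial_a.$$
Freeze $a,b,c,X_1,X_2$, and give $X_3$ the monomial $c/(ab)$.

**The pair $(G_2,\mathrm{SL}_3)$.** Take the zero weight vector of the $7$-dimensional module. The data are the same, with node $1$ omitted.

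**The pair $(\mathrm{SL}_6,\mathrm{Sp}_6)$.** Take $e_1\wedge e_6+e_2\wedge e_5+e_3\wedge e_4$. The coordinates are the $y_{ij}$ with $i<j$ and $i+j\le6$. Put
$$a=y_{12}-y_{13}y_{24},\qquad b=a+y_{14}y_{23},\qquad c=ay_{15}+y_{13}y_{14}.$$
Then $\nu(y_{12})=\varpi_2$, $\nu(b)=\varpi_4$ and $\nu(c)=\varpi_1+\varpi_3+\varpi_5$. Freeze these three and all the $X_i$. The mutable variables $y_{13},y_{14},a$ get the monomials $a/y_{12}$, $a/b$ and $c/(y_{13}y_{14})$.

**The pair $(\mathrm{SL}_5,\mathrm{Sp}_4)$.** Use the same vector and the same data, with node $5$ omitted. The polynomials are homogeneous in the $y_{1j}$, hence homogeneous for $S$.

**The pair $(\mathrm{Spin}_8,G_2)$.** Label the central node $0$. In each of $V(\varpi_1)$ and $V(\varpi_2)$, take the sum of the two middle weight vectors. The top coordinates $c_i,b_i,a_i$ satisfy
$$E_0=a_1\partial_{b_1}+a_2\partial_{b_2},\quad E_1=b_1\partial_{c_1}+\partial_{a_2},\quad E_2=b_2\partial_{c_2}+\partial_{a_1},\quad E_3=\partial_{a_1}+\partial_{a_2}.$$
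Freeze the six coordinates. The mutable data are:

| variable | $X_0$ | $X_1$ | $X_2$ | $X_3$ |
|---|---|---|---|---|
| $\hat y$ | $a_2b_1/(a_1b_2)$ | $c_1/(a_2b_1)$ | $a_1b_2/c_2$ | $a_2/a_1$ |
| mutable part | $X_2/X_1$ | $X_0X_3$ | $1/(X_0X_3)$ | $X_2/X_1$ |

**The pair $(\mathrm{Spin}_9,\mathrm{Spin}_7)$.** Take the sum of the spinors of weights $({+}{-}{-}{+})$ and $({-}{+}{+}{-})$. Let $y_0,y_1,y_2,y_3,w,u,v$ be the coordinates of weights
$$({+}{+}{+}{+}),\ ({+}{+}{+}{-}),\ ({+}{+}{-}{+}),\ ({+}{-}{+}{+}),\ ({+}{+}{-}{-}),\ ({+}{-}{+}{-}),\ ({-}{+}{+}{+}).$$
Put
$$n=y_3-uv,\quad m=y_2-wv,\quad q=mu-wn-y_1,$$
$$k=y_0-vy_1,\quad j=k-mn,\quad h=uj+wn^2.$$
In the coordinates $u,v,w,m,n,q,j$ we have
$$E_1=\partial_u+m\partial_q,\quad E_2=n\partial_m+u\partial_w-n^2\partial_j,\quad E_3=\partial_u-v\partial_n-wv^2\partial_j,\quad E_4=\partial_v.$$
In particular $E_2h=E_3^2h=0$ and $\nu(h)=\varpi_1+\varpi_3$. Freeze $q,m,w,n,v,h,X_4$. The mutable data are:

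| variable | $X_1$ | $X_2$ | $X_3$ | $\tilde u$ |
|---|---|---|---|---|
| $\hat y$ | $q/(mu)$ | $mu/(wn)$ | $uv/n$ | $wn^2/h$ |
| mutable part | $X_2X_3/\tilde u$ | $\tilde u/X_1$ | $\tilde u/X_1$ | $X_1/(X_2X_3)$ |

### 4.3 The pair $(F_4,\mathrm{Spin}_9)$

Denote modules by their dimensions. Using $\Lambda^226=52+273$ and $\Lambda^252=52+1274$, one finds the restrictions
$$V(\varpi_4)=1+9+16,\qquad V(\varpi_3)=9+16+36+84+128,$$
$$V(\varpi_1)=16+36,\qquad V(\varpi_2)=36+84+128+432+594.$$

Let $P\in R$ be the $\mathrm{Spin}_9$-invariant of degree $\varpi_4$. The highest weight cone of $V(\varpi_4)$ consists of the traceless rank one elements of the Albert algebra. Its section $P=1$ is the quadric $\mathrm{Spin}_9/\mathrm{Spin}_7$ in the spin module. This $\mathrm{Spin}_7$ is a Levi factor of the stabiliser in $F_4$.

Hence the locus $P=1$ in $U^-\backslash F_4$ is $U^-_{\mathrm{Spin}_7}\backslash\mathrm{Spin}_9$. Therefore $R[P^{-1}]=R'[P^{\pm1}]$, where $R'=\operatorname{Br}(\mathrm{Spin}_9,\mathrm{Spin}_7)$. The two gradings are exchanged, and $\varpi_1,\varpi_2,\varpi_3$ correspond to the $\mathrm{Spin}_7$-modules $7,21,8$.

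Lift each homogeneous $f\in R'$ to a homogeneous element of $R$ prime to $P$, and let $\delta(f)\ge0$ be its $\varpi_4$-degree. Then $\delta$ is additive on products, and $\delta(f+f')\le\max(\delta f,\delta f')$ for $f,f'$ of the same weight. Each of the following elements spans its multiplicity space in $R'$:

| | $\tilde q$ | $X_1$ | $X_4$ | $\tilde v$ | $X_2$ | $\tilde w$ | $\tilde m$ | $\tilde n$ | $\tilde k$ | $\tilde y_3$ |
|---|---|---|---|---|---|---|---|---|---|---|
| $\mathrm{Spin}_9$ | 9 | 9 | 16 | 16 | 36 | 36 | 36 | 84 | 84 | 128 |
| $\mathrm{Spin}_7$ | 1 | 8 | 7 | 8 | 21 | 7 | 8 | 21 | 8 | 21 |

The restrictions above give $\delta(\tilde q)=1$, and $\delta=0$ on the other nine. Next, $\delta$ vanishes successively on $\tilde j,X_3,\tilde u,\tilde h$, because
$$\tilde j=X_2\tilde k-\tilde m\tilde n,\qquad X_3\mid X_4\tilde j-\tilde w\tilde v\tilde n,$$
$$\tilde u\tilde v=X_3\tilde y_3-X_1X_4\tilde n,\qquad X_2X_3\tilde h=\tilde u\tilde j+X_1\tilde w\tilde n^2.$$
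The divisibility holds since $E_3(j-wvn)=0$. The last identity also shows that $\tilde h$ has $\mathrm{Spin}_7$-type $21$.

Lift the seed of $R'$ and add $P$ as a frozen variable. The frozen degrees add up to $2\rho$, and the other hypotheses of Proposition 2.2 are inherited from $R'$. This completes the "if" part of Theorem 1.3.

## 5 The Poisson obstruction

From now on $G$ is simple, $1\ne H\ne G$, and $R=\overline{\mathcal A}(t)$ for a graded seed $t$ of maximal rank.

**Theorem 5.1.** *If $r\ge3$ and $d\ge6$, then $H$ is Levi-diagonal.*

Let $\pi$ be the bivector of (C4). View $\mathfrak s=\ker\mathsf B^t$ as a space of vector fields $\sum s_ix_i\partial_i$. They are diagonal in every cluster, they commute, and they preserve $\pi$. The dimension of $\mathfrak s$ is the number of frozen variables. Moreover $\mathfrak s$ contains $\mathfrak t\oplus\mathfrak t_H$, which acts faithfully on $R$.

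By (C4), $\ker\Lambda\cap\operatorname{im}\mathsf B=0$, so $\operatorname{im}\Lambda+\mathfrak s=\mathbb C^N$. Hence, for some $m$ and some $s_j\in\mathfrak s$,
$$\big\langle\pi^m\wedge s_1\wedge\dots\wedge s_{N-2m},\ d\log x_1\wedge\dots\wedge d\log x_N\big\rangle\in\mathbb C^*.\tag{7}$$

### 5.1 Lifting the bracket

Let $\mathcal E$ be the bundle on $\mathcal B$ of $T$-invariant vector fields on $U^-\backslash G$. Its fibres are the $\mathfrak g/\mathfrak u_F$. Put $\mathfrak a=\mathfrak g\oplus\mathfrak t$, and extend the Killing form to a nondegenerate invariant form on $\mathfrak a$. There is an exact sequence $0\to\mathcal K\to\mathfrak a\otimes\mathcal O\to\mathcal E\to0$, where $\mathcal K$ is the bundle of Borel subalgebras. Let $\varphi\in\Lambda^3\mathfrak g$ be the Cartan trivector. Computations related to the next lemma appear in [VX15].

**Lemma 5.2.** *For any semisimple group, $H^0(\mathcal E)=\mathfrak a$ and $H^1(\mathcal E)=0$. For $G$ simple with $r\ge3$, we have $H^0(\Lambda^2\mathcal E)=\Lambda^2\mathfrak a$, and the kernel of $\Lambda^3\mathfrak a\to H^0(\Lambda^3\mathcal E)$ is $\mathbb C\varphi$. For $G_2$, $H^0(\Lambda^2\mathcal E)$ is the sum of $\Lambda^2\mathfrak a$ and copies of the $7$-dimensional module.*

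*Proof.* The bundle $\mathcal K$ is an extension of $\mathfrak t\otimes\mathcal O$ by $\Omega^1$, whose connecting map is the Chern class isomorphism. So $H^*(\mathcal K)=0$, which gives the first assertion.

Resolve $\Lambda^k\mathcal E$ by the bundles $S^j\mathcal K\otimes\Lambda^{k-j}\mathfrak a$. The kernel and cokernel of $\Lambda^2\mathfrak a\to H^0(\Lambda^2\mathcal E)$ are then $H^1(S^2\mathcal K)$ and $H^2(S^2\mathcal K)$. Neither has $G$-invariants, since the invariants on both sides are $\Lambda^2\mathfrak t$.

By Bott's theorem, if $V(\lambda)$ occurs in $H^i(S^j\mathcal K)$, then $v(\lambda+\rho)-\rho=-\mu$, where $\ell(v)=i$ and $\mu$ is a sum of at most $j$ positive roots. If $i<r$, the left side agrees with $\lambda$ in the coefficient of some simple root. This forces $\lambda=0$.

For $r\ge3$, both groups above therefore vanish. The kernel on $\Lambda^3\mathfrak a$ is then a subquotient of the trivial module $H^2(S^3\mathcal K)$, so it lies in $\mathbb C\varphi\oplus\Lambda^3\mathfrak t$. Here $\varphi$ maps to zero and $\Lambda^3\mathfrak t$ injects.

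For $G_2$ it remains to consider $i=j=2$. If $\lambda\ne0$, then $|\rho-\mu|>|\rho|$, which forces $\mu=2\alpha$ with $\alpha$ simple. The short root gives a singular weight. The long root gives the $7$-dimensional module. ∎

Put $\mathcal Q=\mathcal E/\widehat{\mathfrak u}$, a vector bundle on $\mathcal B\setminus Z$. By Lemma 2.3, the Jacobians of the clusters have no common factor. Hence $\pi$ and the elements of $\mathfrak s$ define $B_H$-invariant sections of $\Lambda^2\mathcal Q$ and $\mathcal Q$ outside codimension two. They extend to $\mathcal B\setminus Z$.

**Lemma 5.3.** *If $d\ge6$, the map $H^0(\mathcal B,\Lambda^k\mathcal E)\to H^0(\mathcal B\setminus Z,\Lambda^k\mathcal Q)$ is onto for $k\le2$. Its kernel is $\widehat{\mathfrak u}\wedge H^0(\Lambda^{k-1}\mathcal E)$ for $k\le3$. If $d=4$, the same holds with both bounds lowered by one.*

*Proof.* Resolve $\Lambda^k\mathcal Q$ by the bundles $S^j\widehat{\mathfrak u}\otimes\Lambda^{k-j}\mathcal E$. The assertions for $d\ge6$ follow from the vanishing of $H^1(\mathcal O)$, $H^1(\mathcal E)$ and $H^2(\mathcal O)$ on $\mathcal B\setminus Z$. Those for $d=4$ need only the first. These groups vanish on $\mathcal B$. Removing $Z$ does not change $H^i$ for $i\le\operatorname{codim}Z-2$, so Lemma 2.1 concludes. ∎

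Write $\mathfrak a=\mathfrak h\oplus\mathfrak m$ orthogonally, and put $\mathfrak z=\mathfrak a^H$. Then $(\mathfrak a/\widehat{\mathfrak u})^{B_H}=\mathfrak t_H\oplus\mathfrak z$. Frobenius reciprocity and Lemma 5.2 for $H$ give
$$(\mathfrak h/\widehat{\mathfrak u}\otimes\mathfrak m)^{B_H}=((\mathfrak h\oplus\mathfrak t_H)\otimes\mathfrak m)^H,$$
where $H$ acts trivially on $\mathfrak t_H$. So every $B_H$-invariant element of $\Lambda^2(\mathfrak a/\widehat{\mathfrak u})$ has a representative
$$\mathbf r+\sum_ih_i\wedge z_i+\pi_0,\qquad\mathbf r\in(\Lambda^2\mathfrak a)^H,\quad z_i\in\mathfrak z,\quad\pi_0\in\Lambda^2\mathfrak t_H,\tag{8}$$
where $(h_i)$ is a basis of $\mathfrak t_H$.

Assume now the hypotheses of Theorem 5.1. Then $\pi$ has the form (8), and $\mathfrak s\subseteq\mathfrak t_H\oplus\mathfrak z$. Let $J$ be the skew endomorphism of $\mathfrak a$ defined by $\mathbf r$, and let $J_0$ be its block $\mathfrak m\to\mathfrak m$. Since $J$ commutes with $H$, the element $[x,y]_J=[Jx,y]+[x,Jy]$ is orthogonal to $\mathfrak h$, so it lies in $\mathfrak m$. Let $\mathfrak c$ be the span of the $z_i$ and the $\mathfrak z$-components of the elements of $\mathfrak s$.

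**Lemma 5.4.** *The space $\mathfrak c$ is an abelian subalgebra commuting with $J_0$. There is $\kappa\in\mathbb C$ such that*
$$[Jx,Jy]-J[x,y]_J=-\kappa[x,y]\qquad(x,y\in\mathfrak m).\tag{9}$$

*Proof.* By the Jacobi identity and Lemmas 5.2 and 5.3, there is $\Theta\in[\mathbf r,\mathbf r]+\mathbb C\varphi$ with
$$\Theta\pm2\sum_ih_i\wedge[z_i,\mathbf r]\pm\sum_{i,j}h_i\wedge h_j\wedge[z_i,z_j]\in\widehat{\mathfrak u}\wedge\Lambda^2\mathfrak a.$$
So $\Theta$ has no component in $\Lambda^3\mathfrak m$. Its component in $\mathfrak h\otimes\Lambda^2\mathfrak m$ is $H$-invariant and lies in $\mathfrak b_H\otimes\Lambda^2\mathfrak m$. It vanishes, because $\mathfrak b_H$ contains no nonzero ideal of $\mathfrak h$. These two vanishings are (9).

The same component of the displayed relation now shows that the $z_i$ commute with $J_0$. Its component in $\Lambda^2\mathfrak h\otimes\mathfrak z$ gives $[z_i,z_j]=0$, since $(\Lambda^2\mathfrak h)^H=0$. The remaining commutations follow in the same way from $[s,\pi]=0$ and $[s,s']=0$ for $s,s'\in\mathfrak s$. ∎

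We shall use the following consequence of the Borel–Tits theorem [BT71], applied to algebraic hulls.

**(P)** If $\mathfrak p$ is minimal among the parabolic subalgebras of $\mathfrak a$ containing a subalgebra $\mathfrak q$, then the radical of the image of $\mathfrak q$ in the Levi quotient of $\mathfrak p$ is central in that quotient.

### 5.2 The constant $\kappa$ is not zero

Suppose $\kappa=0$. By (9), $\mathfrak k=\mathfrak h+J\mathfrak m=\mathfrak h\oplus J_0\mathfrak m$ is a subalgebra. For $x,y\in\ker J_0$ we have $Jx,Jy\in\mathfrak h$, so equivariance turns (9) into $[Jx,Jy]=2[Jx,Jy]$. Thus $J(\ker J_0)$ is an abelian ideal of $\mathfrak h$, hence zero. Since $\ker J_0=\mathfrak k^\perp$, we get $\mathbf r\in\Lambda^2\mathfrak k$.

All the tensors in (7) and (8) therefore live on the subalgebra $\mathfrak q=\mathfrak k+\mathfrak c$, and $[\mathfrak q,\mathfrak q]\subseteq\mathfrak k$.

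*Reduction to reductive $\mathfrak q$.* Take $\mathfrak p$ as in (P), with a Levi subalgebra containing $\mathfrak h$. Let $\chi$ be a cocharacter defining this pair. It centralises $H$, so it acts on $R$. Apply $\chi(a)$ to (7) and let $a\to0$. The tensors converge to their projections to the Levi subalgebra. Each $d\log x_i$ converges to $d\log x_i^0$, where $x_i^0\in R$ is the lowest $\chi$-component of $x_i$.

The limit data still satisfy (7) and Lemma 5.4, which is all we use below. The new $\mathfrak q$ lies in the projection of the old one. Repeating until the dimension stabilises, we may assume that $\mathfrak q$ is reductive and that its centre $\mathfrak z(\mathfrak q)$ is toral.

*The reductive case.* Define $\beta(h+Jx,h'+Jy)=(Jx,y)$ for $h,h'\in\mathfrak h$ and $x,y\in\mathfrak m$. This is an $H$-invariant skew form on $\mathfrak k$ with kernel $\mathfrak h$. By (9) it is a cocycle.

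Hence the centre of $\mathfrak k$ is $\beta$-orthogonal to $[\mathfrak q,\mathfrak q]$. By Whitehead's lemma, $\beta=(\xi,[\cdot,\cdot])$ on $[\mathfrak q,\mathfrak q]$, for some $\xi\in[\mathfrak q,\mathfrak q]$. So $\mathfrak h$ is the centraliser of $\xi$ in $[\mathfrak q,\mathfrak q]$. As $\mathfrak h$ has no centre, $\xi=0$ and $[\mathfrak q,\mathfrak q]=\mathfrak h$. It follows that $\mathbf r\in\Lambda^2\mathfrak z(\mathfrak q)$.

Now (7) shows that $T\times S$ has a dense orbit in $\operatorname{Spec}R$, for some torus $S$ as in §2.2. After conjugation, $S\subseteq T$, and $S$ has a dense orbit in $U/\widehat U$. Its weights $\varepsilon_a$ on $\mathfrak u/\widehat{\mathfrak u}$ are then linearly independent.

The nonzero weights of $\mathfrak g/\mathfrak h$ are the $\pm\varepsilon_a$, each of multiplicity one. A root of $\mathfrak h$ is a difference of two elements of $\{0,\pm\varepsilon_a\}$ in at most two ways. So $d\le2$, a contradiction.

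### 5.3 Proof of Theorem 5.1

By §5.2 we may rescale so that $\kappa=1$. Then (9) gives $[(J\pm1)x,(J\pm1)y]=(J\pm1)[x,y]_J$ for $x,y\in\mathfrak m$. So the pairs $((J+1)x,(J-1)x)$, $x\in\mathfrak m$, form a subalgebra of $\mathfrak a\oplus\mathfrak a$. The diagonal $\mathfrak h$ normalises it, and their semidirect product is
$$\mathfrak d=\{(h+(J_0+1)x,\ h+(J_0-1)x):h\in\mathfrak h,\ x\in\mathfrak m\}.$$
In particular, there is a Lie algebra retraction $\mathfrak d\to\mathfrak h$.

Let $\mathfrak m_\pm$ be the generalised eigenspaces of $J_0$ for $\pm1$, and let $\mathfrak m_0$ be the sum of the others. Put $\mathfrak k=\mathfrak h\oplus\mathfrak m_0$.

Consider the infinite sequences $(a_n)_{n\ge0}$ with all $(a_n,a_{n+1})\in\mathfrak d$. Their initial terms form exactly $\mathfrak q=\mathfrak k\oplus\mathfrak m_+$, which is therefore a subalgebra. Likewise $\mathfrak k\oplus\mathfrak m_-$ is a subalgebra, and hence so is $\mathfrak k$.

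The intersection $\mathfrak d\cap(\mathfrak k\oplus\mathfrak k)$ is the graph of an automorphism $\theta$ of $\mathfrak k$. It is the identity on $\mathfrak h$ and $(J_0-1)(J_0+1)^{-1}$ on $\mathfrak m_0$. So $\theta$ is orthogonal, $\mathfrak k^\theta=\mathfrak h$, and $\mathfrak k$ retracts onto $\mathfrak h$.

We have $\mathfrak q^\perp=\mathfrak m_+\subseteq\mathfrak q$. This is an isotropic ideal of $\mathfrak q$, solvable by Cartan's criterion. Take $\mathfrak p\supseteq\mathfrak q$ as in (P), with Levi quotient $\mathfrak l=\mathfrak p/\mathfrak p^\perp$. Then $\mathfrak q^\perp/\mathfrak p^\perp$ is central in $\mathfrak l$, so $\mathfrak q/\mathfrak p^\perp\supseteq[\mathfrak l,\mathfrak l]$.

Consequently $\mathfrak k\simeq\mathfrak q/\mathfrak q^\perp$ is reductive, and $[\mathfrak k,\mathfrak k]$ is a maximal semisimple subalgebra of $\mathfrak p$. By Malcev's theorem, it is the derived algebra of a Levi subalgebra of $\mathfrak g$.

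Finally, let $\mathfrak k_1,\dots,\mathfrak k_n$ be a $\theta$-cycle of simple ideals of $\mathfrak k$. The fixed algebra of their sum is an ideal of $\mathfrak h$ isomorphic to $\mathfrak k_1^{\theta^n}$. It is nonzero, since every automorphism of a simple Lie algebra fixes a nonzero vector. Let $\mathfrak h_1$ be a simple ideal in it.

The retraction maps $\bigoplus\mathfrak k_a$ onto $\mathfrak h_1$, so $\mathfrak h_1\simeq\mathfrak k_1$. Hence $\theta^n=1$ on the cycle, and $\mathfrak h_1$ is its diagonal. The identifications are isometries because $\theta$ is orthogonal. ∎

## 6 The remaining pairs

### 6.1 The pairs with $d\le4$

**Lemma 6.1.** *Let $r\ge3$ and $d\le4$. Suppose that $H$ is not the derived group of a Levi subgroup, and that $(G,H)$ is not listed in Theorem 1.3. Then $G=\mathrm{Sp}_{2n+4}$ and $H=\mathrm{Sp}_{2n}\times H'$, where either $H'$ is the principal $\mathrm{SL}_2$ of $\mathrm{Sp}_4$, or $H'=\mathrm{Sp}_4$ and $n\ge2$.*

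*Proof.* By semicontinuity, $d$ is attained at a long root vector $e$ of a simple ideal $\mathfrak h_1$. Let $h$ and $h_1$ be the dual Coxeter numbers of $\mathfrak g$ and $\mathfrak h_1$. The minimal nilpotent orbits have dimensions $2h-2$ and $2h_1-2$. So $h\le h_1+2$, and equality forces $e$ to be a long root vector of $\mathfrak g$.

For $F_4,E_6,E_7,E_8$ we have $h=9,12,18,30$. Comparing ranks, and noting that $E_6$ contains neither $D_6$ nor $B_6$, only $B_4\subset F_4$ remains.

For $\mathfrak g=\mathfrak{sl}(V),\mathfrak{sp}(V),\mathfrak{so}(V)$, the inequality bounds $\dim V$ by $h_1+2$, $2h_1+2$, $h_1+4$ respectively. The modules of such dimensions, with the condition on $e$ in case of equality, give:

- in $\mathfrak{sl}_m$: $\mathfrak{sl}_{m-1}$ and $\mathfrak{sl}_{m-2}$, together with $\mathfrak{sp}_4$ for $m=4,5$ and $\mathfrak{sp}_6$ for $m=6$;
- in $\mathfrak{sp}_{2m}$: $\mathfrak{sp}_{2m-2}$, $\mathfrak{sp}_{2m-4}$ and $\mathfrak{sl}_m$;
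- in $\mathfrak{so}_m$, $m\ge7$: $\mathfrak{so}_{m-1}$ and $\mathfrak{so}_{m-2}$, together with $\mathfrak{sl}_3$ for $m=7$, $\mathfrak{sl}_4$ for $m=8$, $\mathfrak g_2$ for $m=7,8$, and $\mathfrak{spin}_7$ for $m=8,9$.

The centraliser of $\mathfrak h_1$ is abelian except for $\mathfrak{sl}_{m-2}$, $\mathfrak{sp}_{2m-2}$ and $\mathfrak{sp}_{2m-4}$. There its derived algebra is $\mathfrak{sl}_2$, $\mathfrak{sp}_2$ and $\mathfrak{sp}_4$ respectively. The nonzero semisimple subalgebras of $\mathfrak{sp}_4$ are the long, short and principal $\mathfrak{sl}_2$, then $\mathfrak{sp}_2\oplus\mathfrak{sp}_2$ and $\mathfrak{sp}_4$. The short $\mathfrak{sl}_2$ gives a Levi subgroup, and the lemma follows. ∎

### 6.2 Two symplectic families

We exclude the two cases of Lemma 6.1. Write $V=V'\oplus W$, with $\dim V'=2n$ and $\dim W=4$. A subscript $0$ denotes the primitive part of an exterior power.

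**The principal $\mathrm{SL}_2$.** There are at least $r+\operatorname{rk}H=2r-1$ frozen variables. By Lemma 2.3, they all have fundamental degree, except at most one whose degree is a sum of two fundamental weights. Their $\mathrm{SL}_2$-weights add up to $2$.

The only constituents of $\Lambda^\bullet W$ are $S^0,S^3,S^4$. So the frozen variables of fundamental degree are $\mathrm{SL}_2$-invariant. Now
$$V(\varpi_1)=V'\oplus S^3,\qquad V(\varpi_r)=(\Lambda_0^nV'\otimes S^4)\oplus(\Lambda_0^{n-1}V'\otimes S^3)\oplus\Lambda_0^{n-2}V',$$
and each of these supplies at most one such variable. Hence the exceptional variable exists, has degree $\varpi_1+\varpi_r$, and has $\mathrm{SL}_2$-weight $2$. From $V(\varpi_1)\otimes V(\varpi_r)$, its type is $\Lambda_0^{n-1}V'\otimes S^2$.

Since the weights add up to $2\rho_H$, two frozen variables of fundamental degree must have type $\Lambda_0^nV'\otimes S^0$. But this type occurs only once in $\bigoplus_kV(\varpi_k)$, a contradiction.

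**The case $H'=\mathrm{Sp}_4$, $n\ge2$.** Here $d=4$ and $\mathfrak g^H=(\Lambda^2\mathfrak g)^H=0$. We show that $\pi$ still lifts to $\Lambda^2\mathfrak a$. By Lemma 5.3 and (8), all the tensors in (7) then live on $\mathfrak t\oplus\mathfrak t_H$. This is impossible, since $N=r+4n>2r$.

Identify $\mathfrak g$ with $S^2V$, and $\mathcal B$ with the variety of isotropic flags. Let $v_{\pm1},\dots,v_{\pm n}$ be a symplectic basis of $V'$ adapted to $B_H$, and put $E=\langle v_1,\dots,v_n\rangle$. By the proof of Lemma 2.1, the only component of $Z$ of codimension three is $Z_1=\{F:F_r\cap E\ne0\}$. For $n=2$ there is also its analogue for $W$, which is treated in the same way.

*The local obstruction.* Let $e=v_n^2$, and let $\mathfrak u'$ be the sum of the other root spaces of $\widehat{\mathfrak u}$. Call a point of $Z_1$ *good* if $\mathfrak u'$ injects into the fibre of $\mathcal E$ and the section $e$ of $\mathcal E'=\mathcal E/\mathfrak u'$ has differential of rank three. Near such a point, $e=(z_1,z_2,z_3,0,\dots,0)$ in a suitable frame, where the $z_i$ are local equations of $Z_1$.

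The section $o=\pi\wedge e$ of $\Lambda^3\mathcal E'$ extends across $Z_1$ and satisfies $o\wedge e=0$. The Koszul complex of $e$ is exact in degrees at most two. Its cohomology in degree three is the line bundle $\mathcal M=\Lambda^3\operatorname{im}(de)$ on $Z_1$. So $o|_{Z_1}$ is a section of $\mathcal M$, and $\pi$ lifts locally if this section vanishes.

In that case, $\pi$ is a section of the cokernel of the exact sequence $0\to S^2\widehat{\mathfrak u}\otimes\mathcal O\to\widehat{\mathfrak u}\otimes\mathcal E\to\Lambda^2\mathcal E$ outside codimension four. It then lifts globally, as in Lemma 5.3.

*Vanishing of the obstruction.* Put $\overline V=\langle v_n,v_{-n}\rangle^\perp$, $\overline E=E\cap\overline V$ and $\overline H=\mathrm{Sp}_{2n-2}\times\mathrm{Sp}_4$. The flags with $F_{r-1}\subseteq\overline V$ and $v_n\in F_r$ form a copy $\Phi\subseteq Z_1$ of the flag variety of $\mathrm{Sp}(\overline V)$.

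By Lemma 2.1 for $\overline H$, outside codimension two in $\Phi$ we have $F_{r-1}\cap\overline E=0$ and $\mathfrak u_F\cap\widehat{\mathfrak u}=\mathbb Ce$. At these points, $\operatorname{im}(de)$ is the image of $[e,\mathfrak g]$, namely
$$\mathbb C\,v_nv_{-n}\ \oplus\ v_n\cdot\overline V/(F_{r-1}+\overline E).$$
So these points are good, and $\mathcal M|_\Phi\simeq\det F_{r-1}^*\otimes\det\overline E^*$.

Thus $o|_\Phi$ extends to a $B_{\overline H}$-eigenvector of weight $\det\overline E$ in $\Lambda_0^{n+1}\overline V$. In $\Lambda^{n+1}\overline V$, the only such eigenvector up to scalar is $\det\overline E\wedge\omega_W$, which is not primitive. Hence $o|_\Phi=0$.

Let $\chi$ be the cocharacter with weights $\pm1$ on $v_{\pm n}$ and $0$ on $\overline V$. It has weight two both on $e$ and on $\mathcal M|_\Phi$. So in a local equivariant trivialisation of $\mathcal M$, the section $o$ is a $\chi$-invariant function. A general flag with $v_n\in F_r$ flows under $\chi$ to a general point of $\Phi$, so $o$ vanishes at such flags.

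Their $B_H$-translates are dense in $Z_1$. The zero set of $o$ is that of the $B_H$-semi-invariant section $\pi\wedge\Lambda^{\mathrm{top}}\widehat{\mathfrak u}$. Therefore $o|_{Z_1}=0$, as required.

### 6.3 Rank two

For $r=2$, the subgroups that are neither derived groups of Levi subgroups nor listed in Theorem 1.3 are the three principal subgroups of type $A_1$, and the subgroups $\mathrm{SO}_4$ and $\mathrm{SO}_3\subset\mathrm{SL}_3$ of $G_2$.

There are at least $2+\operatorname{rk}H$ frozen variables, and their degrees add up to $2\varpi_1+2\varpi_2$. So at least two of them have fundamental degree.

For a principal subgroup, every highest weight in a fundamental module is at least $2$. This contradicts Lemma 2.3, since $2\rho_H=2$. For $\mathrm{SO}_4$, both highest weight vectors of the $7$-dimensional module must be frozen. Their weights $(1,1)$ and $(0,2)$ are incompatible with the sum $2\rho_H=(2,2)$.

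Finally, let $H=\mathrm{SO}_3$. Here $d=8$ and $\mathfrak g^H=0$. So $\mathfrak s=\mathfrak t\oplus\mathfrak t_H$, and there are three frozen and four mutable variables.

All $T_H$-weights are even, so exactly two frozen variables are $H$-invariant. The only $H$-invariant of fundamental degree is the $\mathrm{SL}_3$-invariant $p$ of degree $\varpi_1$. Thus these two are $p$ and an element $f$ of degree $2\varpi_2$ or $\rho$. The three frozen weights are independent, so the principal part of $\mathsf B$ is invertible. The bracket therefore has rank four on the functions $\hat y_k$.

Write $\mathfrak g=\mathfrak{sl}_3\oplus V\oplus V^*$. By Lemmas 5.2 and 5.3 and (8), $\pi$ lifts, modulo $\Lambda^2(\mathfrak t\oplus\mathfrak t_H)$, to $\pi_1+\mathbf r_1$. Here $\pi_1$ is $\mathrm{SL}_3$-invariant, and $\mathbf r_1=\sum e_a\wedge\psi_a$ is $H$-invariant, with $(e_a)$ a basis of $\mathfrak h$ and $\psi_a\in V\oplus V^*$.

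Let $x$ be $p$ or $f$. By (C4), the vector field induced on $\mathcal B$ by $(\pi_1+\mathbf r_1)(d\log x)$ kills all the $\hat y_k$. So it is tangent to the $B_H$-orbits. Being $H$-invariant, it is tangent to the orbits of every Borel subgroup of $H$. Since $H$ has finite generic stabiliser on $\mathcal B$, this field is zero.

For $x=p$, this says that the twisted vector field $\sum(\psi_ap)\,e_a$ is $\mathrm{SL}_3$-invariant. It comes from $(V\oplus V^*)\otimes\mathfrak{sl}_3$, which has no invariants, so it is zero. Hence all $\psi_ap=0$, and $\mathbf r_1=0$.

The open set $p\ne0$ of $\mathcal B$ is the single orbit $\mathrm{SL}_3/B_{\mathrm{SL}_2}$, with tangent weights $0,-2,1,1,-1,-1$. The invariant bivector induced by $\pi_1$ has rank at least four, so its image is spanned by the four root vectors of odd weight. These generate $\mathfrak{sl}_3$, so this bivector has no nonconstant Casimir function.

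The case $x=f$ shows that $f'/f$ is a Casimir function for every $\mathrm{SL}_3$-translate $f'$ of $f$. So the divisor of $f$ is $\mathrm{SL}_3$-stable, and it lies in $p=0$. This is a contradiction.

*Proof of Theorem 1.3.* Sufficiency is Theorem 1.2 together with Section 4. Conversely, let $(G,\widehat G)$ be a cluster pair. The subgroups $H=1$ and $H=G$ are Levi-diagonal, which settles $r=1$. The case $r=2$ is §6.3. For $r\ge3$, apply Theorem 5.1 if $d\ge6$, and Lemma 6.1 with §6.2 if $d\le4$. ∎

## References

- [BD82] A. Belavin, V. Drinfeld, *Solutions of the classical Yang–Baxter equation for simple Lie algebras*, Funct. Anal. Appl. 16 (1982).
- [BFZ05] A. Berenstein, S. Fomin, A. Zelevinsky, *Cluster algebras III*, Duke Math. J. 126 (2005).
- [BT71] A. Borel, J. Tits, *Éléments unipotents et sous-groupes paraboliques de groupes réductifs I*, Invent. Math. 12 (1971).
- [CG97] N. Chriss, V. Ginzburg, *Representation theory and complex geometry*, Birkhäuser, 1997.
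- [Dri93] V. Drinfeld, *On Poisson homogeneous spaces of Poisson–Lie groups*, Theoret. Math. Phys. 95 (1993).
- [Fei17] J. Fei, *Cluster algebras, invariant theory, and Kronecker coefficients II*, arXiv:1711.00163.
- [Fei21] J. Fei, *Tensor product multiplicities via upper cluster algebras*, Ann. Sci. Éc. Norm. Supér. 54 (2021).
- [Fei26] J. Fei, *Symmetric branching via Laurent phenomenon algebras*, arXiv:2609.32425.
- [FG06] V. Fock, A. Goncharov, *Cluster $\mathcal X$-varieties, amalgamation, and Poisson–Lie groups*, Progr. Math. 253 (2006).
- [FP16] S. Fomin, P. Pylyavskyy, *Tensor diagrams and cluster algebras*, Adv. Math. 300 (2016).
- [Fra23] L. Francone, *The minimal monomial lifting of cluster algebras I: branching problems*, arXiv:2310.11808.
- [FZ99] S. Fomin, A. Zelevinsky, *Double Bruhat cells and total positivity*, J. Amer. Math. Soc. 12 (1999).
- [GLS13] C. Geiss, B. Leclerc, J. Schröer, *Factorial cluster algebras*, Doc. Math. 18 (2013).
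- [GSV10] M. Gekhtman, M. Shapiro, A. Vainshtein, *Cluster algebras and Poisson geometry*, Amer. Math. Soc., 2010.
- [GSV12] M. Gekhtman, M. Shapiro, A. Vainshtein, *Cluster structures on simple complex Lie groups and the Belavin–Drinfeld classification*, arXiv:1101.0015.
- [GSV18] M. Gekhtman, M. Shapiro, A. Vainshtein, *Drinfeld double of $GL_n$ and generalized cluster structures*, Proc. Lond. Math. Soc. 116 (2018).
- [VX15] K. Vilonen, T. Xue, *The null-cone and cohomology of vector bundles on flag manifolds*, arXiv:1505.07619.
- [Yac09] O. Yacobi, *An analysis of the multiplicity spaces in branching of symplectic groups*, arXiv:0907.3247.
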